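\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\fb}{FB}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\newcommand{\ns}{\mathrm{NS}}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\pfa}{\textsf{\textup{PFA}}}
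\newcommand{\mm}{\textsf{\textup{MM}}}
\newcommand{\ch}{\textsf{\textup{CH}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}

\title{Fake branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Proper Forcing Axiom makes the nonstationary ideal on $\omega_2$ a complete analytic set.
In particular, the ideal is not $\Delta_1$-definable from parameters in $H_{\omega_3}$,
which settles a problem left open by Cox and L\"ucke.
The same holds at the successor of a singular limit of strongly compact cardinals.
The proofs go through a form of fake reflection for trees,
which turns out to be equivalent to the completeness of the ideal in the Cohen model.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $\kappa$ always stands for an uncountable cardinal with $\kappa^{<\kappa}=\kappa$.

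A single club certifies that a subset of $\kappa$ is nonstationary, so the nonstationary ideal $\ns_\kappa$ is $\Sigma_1$-definable from $\kappa$.
Can stationarity be certified, too?
Say that a family of subsets of $\kappa$ \emph{is $\Delta_1$} iff both the family and its complement are $\Sigma_1$-definable from parameters in $H_{\kappa^+}$.
The question of whether $\ns_\kappa$ can be $\Delta_1$ goes back to Mekler, Shelah and V\"a\"an\"anen \cite{MeSh,MV}, and is surveyed in \cite{Lsurvey}. The main results are these.
\begin{itemize}
\item $\ns_\kappa$ is not $\Delta_1$ in $\mathsf L$, nor after adding $\kappa^+$ many Cohen subsets of $\kappa$ \cite{FHK}, nor when $\kappa$ is weakly compact \cite{FW}.
\item It can be forced to be $\Delta_1$ at $\omega_1$ \cite{MeSh,HR} and, over $\mathsf L$, at any successor cardinal \cite{FWZ}.
\item Hoffelner, Larson, Schindler and Wu \cite{HLSW1,HLSW2} determined the effect of forcing axioms at $\omega_1$.
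Bounded Martin's Maximum with a Woodin cardinal implies that $\ns_{\omega_1}$ is not $\Delta_1$,
whereas the Proper Forcing Axiom ($\pfa$) is compatible with its being $\Delta_1$.
\item Cox and L\"ucke \cite{CL} studied $\omega_2$.
They showed that Martin's Maximum ($\mm$), and even $\mm^{++}$, does not decide whether the restriction $\ns_{\omega_2}\restriction S^2_0$ is $\Delta_1$.
They obtained the same for the full ideal under strong forcing axioms that are compatible with $\ch$.
\end{itemize}

This left open whether $\pfa$ or $\mm$ is compatible with the full ideal $\ns_{\omega_2}$ being $\Delta_1$.
To the best of our knowledge, the problem has not been settled since. We show that the answer is negative, and that the ideal is as complicated as it could be.

\begin{thma} $\pfa$ implies that $\ns_{\omega_2}$ and $\ns_{\omega_2}\restriction S^2_1$ are complete analytic sets.
In particular, neither of them is $\Delta_1$.
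\end{thma}

Our starting point is the paper \cite{fake} of Fernandes, Moreno and Rinot.
They found that, for the purpose of building reductions, reflection at an ordinal $\delta$ does not have to be genuine.
A set may be tested against an artificial filter over $\delta$,
as long as these filters \emph{capture} every club almost everywhere and still \emph{reflect} every stationary set stationarily often.
We do the same with branches through trees.
At $\omega_2$, the absence of a cofinal branch cannot reflect in the genuine sense,
because the tree of attempts to singularize an ordinal has a branch of length $\delta$ for almost every $\delta$.
So at level $\delta$ we admit only some of the branches.

By a \emph{tree} we mean a set of functions from ordinals below $\kappa$ to $H_\kappa$ that is closed under taking initial segments.
For $\delta\le\kappa$, a \emph{$\delta$-branch} through a set $T$ is a function $b$ with domain $\delta$ such that $b\restriction\alpha\in T$ for all $\alpha<\delta$.
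A tree with no $\kappa$-branch is \emph{branchless}.

\begin{defn}\label{maindef}
Fix a club $\Gamma\s\kappa$ and an increasing continuous chain $\vec M=\langle M_\delta\mid\delta\in\Gamma\rangle$ of elementary submodels of $H_\kappa$, with union $H_\kappa$,
such that $|M_\delta|<\kappa$ and $M_\delta\cap\kappa=\delta$ for all $\delta\in\Gamma$.
\begin{enumerate}
\item For $\delta\in\Gamma$, let $\mathcal B_\delta$ be the set of all $\delta$-branches through $M_\delta$.
\item A \emph{fake branch} through a tree $T$ at $\delta\in\Gamma$ is a $\delta$-branch through $T\cap M_\delta$.
Let $\fb(T)$ be the set of all $\delta\in\Gamma$ at which $T$ has a fake branch.
\item Let $J[\kappa]$ consist of all $Y\s\kappa$ for which there is a branchless tree $T$ such that $Y\setminus\fb(T)$ is nonstationary.
\end{enumerate}
\end{defn}

The two requirements of \cite{fake} now take the following form.
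\begin{itemize}
\item Capturing comes for free: if $T$ has a $\kappa$-branch, then $\fb(T)$ contains a club.
\item Reflection at a set $S$ is the assertion that $S\notin J[\kappa]$.
This is a close relative of Weiss' slender tree property \cite{Weiss}.
It fails for every approachable set, in particular for $S^2_0$ and, under $\ch$, for $\omega_2$. These are the cases treated in \cite{CL}.
\end{itemize}

We shall prove that $S^2_1\notin J[\omega_2]$ under $\pfa$, and that this yields much more than Theorem~A.\footnote{The missing definitions are given in Sections \ref{sec2}--\ref{sec4}.}

\begin{thmb} $\pfa$ implies all of the following:
\begin{enumerate}
\item every analytic quasi-order on $\omega_2^{\omega_2}$ admits a $1$-Lipschitz reduction to inclusion modulo nonstationary subsets of $S^2_1$;
\item $\omega_2$ $\mathfrak f$-reflects with $\diamondsuit$ to $S^2_1$;
\item $\diamondsuit^{++}_{S^2_1}$ holds.
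\end{enumerate}
\end{thmb}

At successor cardinals, such conclusions were previously obtained in $\mathsf L$ and in models forced for the purpose \cite{HKM,inclusion,fake}.
The closest consequence of a forcing axiom is the theorem of \cite{fake} that $\mm$ makes $S^2_0$ reflect with $\diamondsuit$ to $S^2_1$.
That reflection is genuine. Ours has to be fake, since $S^2_1$ never reflects, and $\pfa$ is compatible with a non-reflecting stationary subset of $S^2_0$ \cite{Bea}.

Large cardinals have the same effect at certain successor cardinals.
Thus, the theorem of \cite{FWZ} does not extend to arbitrary ground models without destroying large cardinals.

\begin{thmc} Suppose $\kappa=\lambda^+$, where $\lambda$ is a singular limit of strongly compact cardinals.
Then $\ns_\kappa$ is a complete analytic set, and hence is not $\Delta_1$.
Moreover, Clauses (1) and (2) of Theorem~B hold with $\kappa$ and $\kappa\cap\cof({>}\cf(\lambda))$ in place of $\omega_2$ and $S^2_1$.
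\end{thmc}

Finally, we adapt the Cohen forcing argument of \cite{fake} to show that our criterion is exact.
As $\mm$ survives the addition of Cohen subsets of $\omega_2$ \cite{Lar}, the next theorem applies to models of $\mm$, as well.

\begin{thmd} In the extension by $\add(\kappa,\kappa^+)$, the following are equivalent for every stationary $S\s\kappa$:
\begin{enumerate}
\item $S\notin J[\kappa]$;
\item $\ns_\kappa\restriction S$ is a complete analytic set;
\item every analytic equivalence relation on $\kappa^\kappa$ admits a Baire measurable reduction to $=_S$.
\end{enumerate}
\end{thmd}

\subsection{Organization of this paper}
Section~\ref{sec2} develops the basic theory of $J[\kappa]$ and relates it to filter reflection.
In Section~\ref{sec3}, we turn sets outside of $J[\kappa]$ into Lipschitz reductions.
Section~\ref{sec4} deals with $\pfa$ and contains the proofs of Theorems A and B.
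Theorem~C is proved in Section~\ref{sec5}, and Theorem~D in Section~\ref{sec6}.

\subsection{Notation and conventions}
We write $\cof(\mu)$ and $\cof({>}\mu)$ for the classes of ordinals of cofinality $\mu$ and of cofinality above $\mu$, and put $S^2_i:=\omega_2\cap\cof(\omega_i)$.
For a set of ordinals $a$, $\acc(a)$ is the set of nonzero $\alpha\in a$ with $\sup(a\cap\alpha)=\alpha$.
For $S\s\kappa$, let $\ns_\kappa\restriction S:=\{X\s\kappa\mid X\cap S\in\ns_\kappa\}$.
The result of appending a value $v$ to a sequence $p$ is denoted by $p{}^\curvearrowright v$.

Subsets of $\kappa$ are identified with their characteristic functions.
The topology of $\kappa^\kappa$ is generated by the sets $[p]:=\{\eta\in\kappa^\kappa\mid p\s\eta\}$ for $p\in\kappa^{<\kappa}$.
A set is \emph{meager} iff it is the union of $\kappa$ many nowhere dense sets.
A map $f$ is \emph{Baire measurable} iff the preimage of every open set differs from an open set by a meager set.
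It is \emph{$1$-Lipschitz} iff $f(\eta)\restriction\alpha$ depends only on $\eta\restriction\alpha$, for every $\alpha<\kappa$.

\section{Fake branches and filter reflection}\label{sec2}

Let $\delta\in\Gamma$. Every nonempty element of $M_\delta$ is the image of an ordinal below $\delta$ under a function in $M_\delta$, so $M_\delta$ is transitive.
By elementarity, $\mathcal B_\delta$ is closed under pointwise operations that are definable over $H_\kappa$ from parameters in $M_\delta$.
For instance, if $b_0,\ldots,b_n\in\mathcal B_\delta$ and $i<\delta$, then $\langle(i,b_0(\alpha),\ldots,b_n(\alpha))\mid\alpha<\delta\rangle\in\mathcal B_\delta$.
We use this freely.

\begin{lemma}[Capturing]\label{capture}
For every $\eta:\kappa\rightarrow H_\kappa$, there are club many $\delta\in\Gamma$ with $\eta\restriction\delta\in\mathcal B_\delta$.
\end{lemma}
\begin{proof} For each $\alpha<\kappa$, pick $g(\alpha)\in\Gamma$ such that $\eta\restriction\alpha\in M_{g(\alpha)}$.
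Any $\delta\in\Gamma$ that is closed under $g$ will do.
\end{proof}

\begin{lemma}\label{ideal}
$J[\kappa]$ does not depend on the choice of $\vec M$. It contains $\ns_\kappa$, and is closed under subsets, diagonal unions, and unions of fewer than $\kappa$ sets.
\end{lemma}
\begin{proof} Any two choices of $\vec M$ agree on a club. Closure under subsets is clear, and the empty tree shows that $\ns_\kappa\s J[\kappa]$.

Suppose that for each $i<\kappa$, $T_i$ is a branchless tree, $C_i$ is a club, and $Y_i\cap C_i\s\fb(T_i)$. Put
$$T:=\{\langle(i,t(\alpha))\mid\alpha\in\dom(t)\rangle\mid i<\kappa,\ t\in T_i\}.$$
A $\kappa$-branch through $T$ has a constant first coordinate $i$, and its second coordinates form a $\kappa$-branch through $T_i$. So $T$ is branchless.
If $i<\delta$ and $b$ is a fake branch through $T_i$ at $\delta$, then $\langle(i,b(\alpha))\mid\alpha<\delta\rangle$ is a fake branch through $T$.
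Hence $\fb(T)$ covers the intersection of $\bigtriangledown_{i<\kappa}Y_i$ with the club $\bigtriangleup_{i<\kappa}C_i$.

Finally, a union of fewer than $\kappa$ sets is covered by their diagonal union, up to a bounded set.
\end{proof}

A set $Y\s\kappa$ is \emph{approachable} (in the sense of Shelah) iff there is a sequence $\langle a_\beta\mid\beta<\kappa\rangle$ of bounded subsets of $\kappa$ such that
all but nonstationarily many $\delta\in Y$ have a cofinal subset of order-type less than $\delta$ whose proper initial segments belong to $\{a_\beta\mid\beta<\delta\}$.
An enumeration of the finite subsets of $\kappa$ shows that $\kappa\cap\cof(\omega)$ is approachable.

\begin{prop}\label{examples}
\begin{enumerate}
\item Every approachable set is in $J[\kappa]$.
\item If there is a $\kappa$-Aronszajn tree, then $\kappa\in J[\kappa]$.
\item If $\kappa$ is weakly compact, then $\kappa\notin J[\kappa]$.
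\end{enumerate}
\end{prop}
\begin{proof} (1) Let $T$ consist of all sequences $\langle(\epsilon,u(\alpha))\mid\alpha<\beta\rangle$,
where $\epsilon,\beta<\kappa$, $u:\beta\rightarrow\kappa$, $u(\alpha)>\alpha$ for all $\alpha<\beta$, and $\otp(\im(u))\le\epsilon$.
As $\kappa$ is regular, $T$ is branchless.
If $Y$ is approachable, then almost every $\delta\in Y$ has a cofinal subset $a$ with $\otp(a)<\delta$ whose proper initial segments are in $M_\delta$.
Then $\langle(\otp(a),\min(a\setminus(\alpha+1)))\mid\alpha<\delta\rangle$ is a fake branch through $T$.

(2) Take a $\kappa$-Aronszajn tree with universe $\kappa$, and let $T$ be the set of increasing enumerations of its downward closed chains.
Then $T$ is branchless, and its levels are nonempty and of size less than $\kappa$.
For club many $\delta$, all nodes of length below $\delta$ are in $M_\delta$, so that any node of length $\delta$ is a fake branch.

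(3) Here $M_\delta=V_\delta$ for club many $\delta$. If $T$ is branchless, then by $\Pi^1_1$-indescribability there are stationarily many $\delta$ for which $T\cap V_\delta$ has no $\delta$-branch.
\end{proof}

\begin{defn} A set $S\s\kappa$ is \emph{narrow} iff $\kappa$ is a successor cardinal and $|\mathcal B_\delta|<\kappa$ for all $\delta\in S\cap\Gamma$.
\end{defn}

The next proof is Kunen's argument for extracting a diamond sequence from a sequence of small families, which is used in a similar way in \cite[\S3]{fake}.

\begin{lemma}\label{diamond}
Suppose $S\notin J[\kappa]$ is narrow. Then there is a sequence $\langle d_\delta\mid\delta\in S\cap\Gamma\rangle$ with $d_\delta\in\kappa^\delta$ such that, for every $\eta\in\kappa^\kappa$,
$$\{\delta\in S\cap\Gamma\mid d_\delta=\eta\restriction\delta\}\notin J[\kappa].$$
\end{lemma}
\begin{proof} Write $\kappa=\lambda^+$. For $\delta\in S\cap\Gamma$, list $\mathcal B_\delta$ as $\{b^i_\delta\mid i<\lambda\}$, allowing repetitions.
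Define $d^i_\delta\in\kappa^\delta$ by letting $d^i_\delta(\alpha):=b^i_\delta(\alpha)(i)$ if $b^i_\delta(\alpha)$ is a function from $\lambda$ to $\kappa$, and $d^i_\delta(\alpha):=0$ otherwise.

Suppose that no $i<\lambda$ gives a sequence as required. Pick, for each $i$, some $\eta_i\in\kappa^\kappa$ such that
$Y_i:=\{\delta\in S\cap\Gamma\mid d^i_\delta=\eta_i\restriction\delta\}$ is in $J[\kappa]$.
Define $\eta:\kappa\rightarrow H_\kappa$ by $\eta(\alpha):=\langle\eta_i(\alpha)\mid i<\lambda\rangle$.
By Lemma~\ref{capture}, for almost every $\delta\in S$ there is $i<\lambda$ with $\eta\restriction\delta=b^i_\delta$, and then $\delta\in Y_i$.
By Lemma~\ref{ideal}, $S\in J[\kappa]$, which is a contradiction.
\end{proof}

\begin{defn}[Fernandes--Moreno--Rinot, \cite{fake}]
For a stationary $S\s\kappa$, \emph{$\kappa$ $\mathfrak f$-reflects to $S$} iff there are a stationary $S'\s S$ and proper filters $\mathcal F_\delta$ over $\delta$, for $\delta\in S'$, such that:
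\begin{enumerate}
\item if $C\s\kappa$ is a club, then $C\cap\delta\in\mathcal F_\delta$ for all but nonstationarily many $\delta\in S'$;
\item if $Y\s\kappa$ is stationary, then $Y$ meets every member of $\mathcal F_\delta$ for stationarily many $\delta\in S'$.
\end{enumerate}
It does so \emph{with $\diamondsuit$} iff, for some fixed sequence $\langle Y_\delta\mid\delta\in S'\rangle$, one may also demand in Clause~(2) that $Y_\delta=Y\cap\delta$.
\end{defn}

\begin{thm}\label{filter}
If $S\notin J[\kappa]$, then $\kappa$ $\mathfrak f$-reflects to $S$. If $S$ is moreover narrow, then it does so with $\diamondsuit$.
\end{thm}
\begin{proof} By Lemma~\ref{ideal} and Proposition~\ref{examples}(1), $S':=S\cap\Gamma\cap\cof({>}\omega)$ is not in $J[\kappa]$.
For a function $b$ from an ordinal to $\kappa$, let $C(b)$ be the set of all nonzero limit $\alpha\in\dom(b)$ with $b[\alpha]\s\alpha$.

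Let $\delta\in S'$ and $b\in\mathcal B_\delta\cap\kappa^\delta$. For $\alpha<\delta$ we have $b\restriction\alpha\in M_\delta$, and hence $\sup(b[\alpha])<\delta$.
As $\cf(\delta)>\omega$, $C(b)$ is a club in $\delta$.
So the sets $C(b)$, for $b\in\mathcal B_\delta\cap\kappa^\delta$, generate a proper filter $\mathcal F_\delta$.
They form a base for it, because $\mathcal B_\delta\cap\kappa^\delta$ is closed under pointwise maxima.

$\br$ Given a club $C\s\kappa$, let $\eta(\alpha):=\min(C\setminus(\alpha+1))$. Then $C(\eta)\s C$.
By Lemma~\ref{capture}, $C\cap\delta\in\mathcal F_\delta$ for almost all $\delta\in S'$.

$\br$ Given a stationary $Y\s\kappa$, the tree $T:=\{t\in\kappa^{<\kappa}\mid C(t)\cap Y=\emptyset\}$ is branchless.
If $\delta\in S'\setminus\fb(T)$, then $Y$ meets $C(b)$ for every $b\in\mathcal B_\delta\cap\kappa^\delta$. There are stationarily many such $\delta$.

If $S$ is narrow, apply Lemma~\ref{diamond} to $S'$, and put $Y_\delta:=\{\alpha<\delta\mid d_\delta(\alpha)=1\}$.
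For $Y$ and $T$ as above, $\{\delta\in S'\mid Y_\delta=Y\cap\delta\}$ is not in $J[\kappa]$, so it has a stationary part outside of $\fb(T)$.
\end{proof}

\section{Lipschitz reductions}\label{sec3}

\begin{defn} A set $A\s(\kappa^\kappa)^n$ is \emph{analytic} iff it is the projection of a closed set.
Equivalently, there is a set $U$ of $(n+1)$-tuples of sequences of equal length from $\kappa^{<\kappa}$, closed under restrictions, such that
$$(\eta_1,\ldots,\eta_n)\in A\iff\exists\zeta\in\kappa^\kappa\,\forall\alpha<\kappa\ (\eta_1\restriction\alpha,\ldots,\eta_n\restriction\alpha,\zeta\restriction\alpha)\in U.$$
We then say that $U$ \emph{represents} $A$.
An analytic set is \emph{complete} iff every analytic subset of $\kappa^\kappa$ is a preimage of it under a continuous map.
\end{defn}

\begin{fact}[see \cite{MV,FHK,L12}]\label{analytic}
\begin{enumerate}
\item A subset of $(\kappa^\kappa)^n$ is analytic iff it is $\Sigma_1$-definable from parameters in $H_{\kappa^+}$.
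\item There is an analytic subset of $\kappa^\kappa$ whose complement is not analytic.
\end{enumerate}
\end{fact}

The map below is modelled on those used in $\mathsf L$ \cite{FHK} and at weakly compact cardinals \cite{FW}. See also \cite{TV}.

\begin{thm}\label{sets}
Suppose $S\notin J[\kappa]$. For every analytic $A\s\kappa^\kappa$, there is a $1$-Lipschitz map $f:\kappa^\kappa\rightarrow\mathcal P(S)$ such that
$\eta\in A$ iff $f(\eta)$ is nonstationary.
\end{thm}
\begin{proof} Let $U$ represent $A$. For $\eta\in\kappa^\kappa$, consider the tree
$$U_\eta:=\{t\in\kappa^{<\kappa}\mid(\eta\restriction\dom(t),t)\in U\},$$
and let $f(\eta):=(S\cap\Gamma)\setminus\fb(U_\eta)$.
Whether $\delta\in f(\eta)$ is determined by $\eta\restriction\delta$, so $f$ is $1$-Lipschitz.

$\br$ If $\eta\in A$, then $U_\eta$ has a $\kappa$-branch. By Lemma~\ref{capture}, $\fb(U_\eta)$ contains a club, so $f(\eta)$ is nonstationary.

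$\br$ If $\eta\notin A$, then $U_\eta$ is branchless. As $S\notin J[\kappa]$, $f(\eta)$ is stationary.
\end{proof}

\begin{cor}\label{complete}
If $S\notin J[\kappa]$, then $\ns_\kappa$ and $\ns_\kappa\restriction S$ are complete analytic sets, and neither of them is $\Delta_1$.
\end{cor}
\begin{proof} Both families are $\Sigma_1$-definable from $\kappa$ and $S$, so they are analytic.
The maps of Theorem~\ref{sets} take their values in $\mathcal P(S)$, where the two families agree, so both are complete.
A continuous preimage of an analytic set is analytic. Thus, if either family were $\Delta_1$, then every analytic set would have an analytic complement, contrary to Fact~\ref{analytic}.
\end{proof}

We now pass from sets to relations.

\begin{defn} Let $S\s\kappa$.
\begin{enumerate}
\item For $\eta,\xi\in\kappa^\kappa$, write $\eta=_S\xi$ iff $\{\delta\in S\mid\eta(\delta)\neq\xi(\delta)\}$ is nonstationary.
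\item For $X,Y\s\kappa$, write $X\s^SY$ iff $(X\setminus Y)\cap S$ is nonstationary.
\end{enumerate}
A \emph{reduction} of a relation $Q$ to a relation $R$ is a map $f$ such that $\eta\mathrel Q\xi$ iff $f(\eta)\mathrel Rf(\xi)$.
\end{defn}

In \cite{inclusion}, the transitivity of a quasi-order is passed down to $\delta$ by reflecting a $\Pi^1_2$-sentence.
We avoid this by working with finite chains.

\begin{lemma}\label{local}
Let $Q$ be an analytic quasi-order on $\kappa^\kappa$. There are quasi-orders $\preceq_\delta$ on $\kappa^\delta$, for $\delta\in\Gamma$, such that, for all $\eta,\xi\in\kappa^\kappa$, the set
$$Y_{\eta,\xi}:=\{\delta\in\Gamma\mid\eta\restriction\delta\preceq_\delta\xi\restriction\delta\}$$
contains a club if $\eta\mathrel Q\xi$, and belongs to $J[\kappa]$ otherwise.
\end{lemma}
\begin{proof} Let $U$ represent $Q$. For $u,v\in\kappa^\delta$, write $u\rightarrow_\delta v$ iff $u,v\in\mathcal B_\delta$ and there is $w\in\mathcal B_\delta\cap\kappa^\delta$ such that
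$(u\restriction\alpha,v\restriction\alpha,w\restriction\alpha)\in U$ for all $\alpha<\delta$.
Let $\preceq_\delta$ be the reflexive and transitive closure of $\rightarrow_\delta$.

$\br$ If $\eta\mathrel Q\xi$, apply Lemma~\ref{capture} to $\eta$, $\xi$ and a witness. We get $\eta\restriction\delta\rightarrow_\delta\xi\restriction\delta$ for club many $\delta$.

$\br$ Suppose that $\eta\mathrel Q\xi$ fails. For $n\ge1$, let $T_n$ be the tree of all sequences
$$\langle(u_0(\alpha),\ldots,u_n(\alpha),w_1(\alpha),\ldots,w_n(\alpha))\mid\alpha<\beta\rangle,$$
where $\beta<\kappa$, $u_0=\eta\restriction\beta$, $u_n=\xi\restriction\beta$, and $(u_{k-1},u_k,w_k)\in U$ whenever $1\le k\le n$.
A $\kappa$-branch through $T_n$ would give a $Q$-chain from $\eta$ to $\xi$, so $T_n$ is branchless.
A $\rightarrow_\delta$-chain of $n$ steps from $\eta\restriction\delta$ to $\xi\restriction\delta$, together with its witnesses, gives a fake branch through $T_n$ at $\delta$.
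As $\eta\neq\xi$, it follows that $\bigcup_{n\ge1}\fb(T_n)$ covers a tail of $Y_{\eta,\xi}$. Now use Lemma~\ref{ideal}.
\end{proof}

Given the local quasi-orders, the reductions are defined as in \cite[\S2]{fake} and \cite{HKM}.

\begin{thm}\label{relations} Suppose $S\notin J[\kappa]$.
\begin{enumerate}
\item Every analytic equivalence relation on $\kappa^\kappa$ admits a $1$-Lipschitz reduction to $=_S$.
\item If $S$ is narrow, then every analytic quasi-order on $\kappa^\kappa$ admits a $1$-Lipschitz reduction to $\s^S$.
\end{enumerate}
\end{thm}
\begin{proof} Let $Q$ be the given relation, and let $\preceq_\delta$ and $Y_{\eta,\xi}$ be as in Lemma~\ref{local}.
In both clauses, the value of $f(\eta)$ at $\delta$ will depend only on $\eta\restriction\delta$.

(1) As $|\kappa^\delta|=\kappa$, we may fix $c_\delta:\kappa^\delta\rightarrow\kappa$ such that $c_\delta(u)=c_\delta(v)$ iff $u\preceq_\delta v\preceq_\delta u$.
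Let $f(\eta)(\delta):=c_\delta(\eta\restriction\delta)$ for $\delta\in\Gamma$, and $f(\eta)(\delta):=0$ elsewhere.
If $\eta\mathrel Q\xi$, then $f(\eta)$ and $f(\xi)$ agree on $Y_{\eta,\xi}\cap Y_{\xi,\eta}$, which contains a club.
Otherwise, they differ at every point of the stationary set $(S\cap\Gamma)\setminus Y_{\eta,\xi}$.

(2) With $d_\delta$ as in Lemma~\ref{diamond}, let
$$f(\eta):=\{\delta\in S\cap\Gamma\mid d_\delta\preceq_\delta\eta\restriction\delta\}.$$
If $\eta\mathrel Q\xi$, then $f(\eta)\cap Y_{\eta,\xi}\s f(\xi)$ by transitivity, so that $f(\eta)\s^Sf(\xi)$.
Otherwise, the set $\{\delta\in S\cap\Gamma\mid d_\delta=\eta\restriction\delta\}\setminus Y_{\eta,\xi}$ is not in $J[\kappa]$.
It is therefore stationary, and it is contained in $f(\eta)\setminus f(\xi)$.
\end{proof}

\section{The Proper Forcing Axiom}\label{sec4}

An elementary submodel $N\prec H_\theta$ is \emph{guessing} iff the following holds.
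Whenever $d$ is a subset of an element of $N$, and $d\cap a\in N$ for every countable $a\in N$, there is $e\in N$ with $e\cap N=d\cap N$.

\begin{fact}\label{pfa} $\pfa$ implies all of the following:
\begin{enumerate}
\item (Todor\v cevi\'c, Veli\v ckovi\'c; see \cite{Vel}) $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$;
\item (Baumgartner, \cite[\S7]{Bau}) a tree of height and size $\omega_1$ has at most $\aleph_1$ many uncountable branches;
\item (Viale--Weiss, \cite{VW}) for every large enough regular $\theta$, the guessing models $N\prec H_\theta$ with $|N|=\aleph_1$ and $\omega_1\s N$ form a stationary subset of $[H_\theta]^{<\omega_2}$.
\end{enumerate}
\end{fact}

In this section, we assume $\pfa$ and let $\kappa:=\omega_2$. By Fact~\ref{pfa}(1), $\kappa^{<\kappa}=\kappa$.
Fix a regular $\theta>2^{\omega_2}$ as in Fact~\ref{pfa}(3), and call $N$ \emph{good} iff it is as in that clause and $\vec M\in N$.

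\begin{lemma}\label{good} Suppose $N$ is good, and let $\delta:=N\cap\omega_2$. Then:
\begin{enumerate}
\item $\delta\in\Gamma$ and $N\cap H_{\omega_2}=M_\delta$;
\item every $b\in\mathcal B_\delta$ is of the form $\eta\restriction\delta$ for some $\eta:\omega_2\rightarrow H_{\omega_2}$ in $N$;
\item $\delta\notin Y$ for every $Y\in N\cap J[\omega_2]$;
\item $\delta\in S^2_1$.
\end{enumerate}
\end{lemma}
\begin{proof} (1) As $\omega_1\s N$, $\delta$ is an ordinal, and it is an accumulation point of every club in $N$.
Each element of $N\cap H_{\omega_2}$ lies in $M_\gamma$ for some $\gamma\in\Gamma\cap\delta$.
Conversely, for such a $\gamma$, $M_\gamma$ is an element of $N$ of size at most $\aleph_1$, and hence a subset of $N$. Now use the continuity of $\vec M$.

(2) Note that $b$ is a subset of $\omega_2\times H_{\omega_2}\in N$, and that $b\s M_\delta\s N$.
Let $a\in N$ be countable. By elementarity, there is $\alpha<\delta$ such that $a\cap(\omega_2\times H_{\omega_2})\s\alpha\times H_{\omega_2}$.
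So $b\cap a=(b\restriction\alpha)\cap a$, which is in $N$.
As $N$ is guessing, there is $\eta\in N$ with $\eta\cap N=b$, and we may assume that $\eta\s\omega_2\times H_{\omega_2}$.
For each $\alpha\in N\cap\omega_2$, there is exactly one $v\in N$ with $(\alpha,v)\in\eta$.
By elementarity, $\eta$ is a function with domain $\omega_2$. Clearly, $\eta\restriction\delta=b$.

(3) Pick in $N$ a branchless tree $T$ and a club $C$ such that $Y\cap C\s\fb(T)$. We have $\delta\in C$.
If $\delta\in Y$, then $T$ has a fake branch at $\delta$. By (2), this branch is $\eta\restriction\delta$ for some $\eta\in N$.
So $\eta\restriction\alpha\in T$ for all $\alpha\in N\cap\omega_2$. By elementarity, $\eta$ is an $\omega_2$-branch through $T$, which is impossible.

(4) By Proposition~\ref{examples}(1), we may apply (3) to $Y:=S^2_0$.
\end{proof}

The count in the next proof is the one by which Baumgartner \cite{Bau} derived $\diamondsuit_{S^2_1}$ from $\pfa$.

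\begin{thm}\label{main} $S^2_1$ is narrow and does not belong to $J[\omega_2]$.
\end{thm}
\begin{proof} Let $N$ be good. As $S^2_1\in N$, Clauses (3) and (4) of Lemma~\ref{good} show that $S^2_1\notin J[\omega_2]$.

Next, let $\delta\in S^2_1\cap\Gamma$, and fix a cofinal $c\s\delta$ of order-type $\omega_1$.
The functions in $M_\delta$ whose domain is an element of $c$ form, under inclusion, a tree of height and size $\omega_1$.
Distinct members of $\mathcal B_\delta$ determine distinct uncountable branches through it. By Fact~\ref{pfa}(2), $|\mathcal B_\delta|\le\aleph_1$.
\end{proof}

Theorem~A follows from Theorem~\ref{main} and Corollary~\ref{complete}.
Clauses (1) and (2) of Theorem~B follow from Theorems \ref{main}, \ref{relations}(2) and \ref{filter}.
The remaining clause concerns a principle that Sakai introduced at $\omega_1$, and which was extended to higher cardinals in \cite[\S4]{fake}.
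It implies the reflecting diamonds of \cite{TV}.

\begin{defn}\label{plusplus} $\diamondsuit^{++}_{S^2_1}$ states that there are sets $K_\delta$ of size $\aleph_1$, for $\delta\in S^2_1$, such that:
\begin{enumerate}
\item each $X\s\omega_2$ admits a club $C\s\omega_2$ with $X\cap\delta,C\cap\delta\in K_\delta$ for all $\delta\in C\cap S^2_1$;
\item for stationarily many $N'\in[H_{\omega_3}]^{<\omega_2}$, $\delta:=N'\cap\omega_2$ is in $S^2_1$ and $K_\delta$ is the transitive collapse of $N'$.
\end{enumerate}
\end{defn}

For related guessing principles obtained from guessing models, see \cite{Via}.

\begin{thm} $\diamondsuit^{++}_{S^2_1}$ holds.
\end{thm}
\begin{proof} For a well-founded relation $e$ on an ordinal $\gamma$, let $\pi_e$ be the function on $\gamma$ given by $\pi_e(\alpha)=\{\pi_e(\beta)\mid(\beta,\alpha)\in e\}$.
For $\delta\in S^2_1\cap\Gamma$, let $\mathcal E_\delta$ be the set of well-founded $e\s\delta\times\delta$ such that $e\cap(\alpha\times\alpha)\in M_\delta$ for all $\alpha<\delta$. Put
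$$K_\delta:=\bigcup\{\im(\pi_e)\mid e\in\mathcal E_\delta\}.$$
For $\delta\in S^2_1\setminus\Gamma$, put $K_\delta:=\delta$.

\begin{claim} Let $\delta\in S^2_1\cap\Gamma$. Then $|K_\delta|=\aleph_1$, and $K_\delta$ contains every $X\s\delta$ such that $X\cap\alpha\in M_\delta$ for all $\alpha<\delta$.
\end{claim}
\begin{proof} The map $e\mapsto\langle e\cap(\alpha\times\alpha)\mid\alpha<\delta\rangle$ injects $\mathcal E_\delta$ into $\mathcal B_\delta$, so $|K_\delta|\le\aleph_1$ by Theorem~\ref{main}.
Given $X$ as above, the relation
$$e:=\{(1+\beta,1+\alpha)\mid\beta<\alpha<\delta\}\cup\{(1+\beta,0)\mid\beta\in X\}$$
is in $\mathcal E_\delta$, with $\pi_e(0)=X$ and $\pi_e(1+\alpha)=\alpha$ for all $\alpha<\delta$.
\end{proof}

To verify Clause~(1) of Definition~\ref{plusplus}, let $X\s\omega_2$.
Let $D\s\Gamma$ be a club such that $X\cap\alpha\in M_\delta$ whenever $\alpha<\delta\in D$.
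Recursively choose an increasing continuous sequence $\langle\gamma_i\mid i<\omega_2\rangle$ in $D$ with $\{\gamma_j\mid j\le i\}\in M_{\gamma_{i+1}}$, and let $C$ be its range.
Then $X\cap\alpha$ and $C\cap\alpha$ are in $M_\delta$ whenever $\alpha<\delta\in C$, and the preceding claim applies.

The sets $N\cap H_{\omega_3}$, for $N$ good, form a stationary subset of $[H_{\omega_3}]^{<\omega_2}$. So Clause~(2) follows from Lemma~\ref{good}(4) and the next claim.

\begin{claim} If $N$ is good and $\delta=N\cap\omega_2$, then $K_\delta$ is the transitive collapse of $N\cap H_{\omega_3}$.
\end{claim}
\begin{proof} Let $\sigma$ be the collapsing map, and let $\mathcal E$ be the set of well-founded $e\s\omega_2\times\omega_2$ that belong to $N$.
For $e\in\mathcal E$, write $\bar e:=e\cap(\delta\times\delta)$. By Lemma~\ref{good}(1), $\bar e\in\mathcal E_\delta$.
For $\alpha<\delta$, elementarity gives $\pi_e(\alpha)\cap N=\{\pi_e(\beta)\mid(\beta,\alpha)\in\bar e\}$.
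So, by induction along $\bar e$,
$$\sigma(\pi_e(\alpha))=\pi_{\bar e}(\alpha).$$
Every $x\in N\cap H_{\omega_3}$ is of the form $\pi_e(\alpha)$ with $e\in\mathcal E$ and $\alpha<\delta$:
pull back the membership relation along a surjection in $N$ from $\omega_2$ onto the transitive closure of $\{x\}$.
Hence $\im(\sigma)=\bigcup\{\im(\pi_{\bar e})\mid e\in\mathcal E\}$.

It remains to see that every $e'\in\mathcal E_\delta$ is of the form $\bar e$.
By Lemma~\ref{good}(2), there is $\eta\in N$ with $\eta(\alpha)=e'\cap(\alpha\times\alpha)$ for all $\alpha<\delta$.
By elementarity, $e:=\bigcup\im(\eta)$ is a relation on $\omega_2$ such that $e\cap(\alpha\times\alpha)=\eta(\alpha)$ for all $\alpha<\omega_2$. So $e\cap(\delta\times\delta)=e'$.
If $e$ were ill-founded, then $N$ would contain an infinite $e$-descending sequence, and this sequence would also be $e'$-descending. Thus $e\in\mathcal E$.
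\end{proof}
This proves the theorem, and with it Theorem~B.
\end{proof}

\section{Successors of singulars}\label{sec5}

In this section, $\lambda$ is a singular limit of strongly compact cardinals, $\nu:=\cf(\lambda)$, and $\kappa:=\lambda^+$.
By Solovay's theorem \cite{Sol}, $2^\lambda=\lambda^+$, so that $\kappa^{<\kappa}=\kappa$.
The next proof adapts the argument of Magidor and Shelah \cite{MaSh} for the tree property at $\kappa$.
Our trees may have levels of size $\kappa$, and the fake branches are what makes up for this.

\begin{thm}\label{singular} The set $S:=\kappa\cap\cof({>}\nu)$ is narrow and does not belong to $J[\kappa]$.
\end{thm}
\begin{proof} Fix an increasing sequence $\langle\lambda_i\mid i<\nu\rangle$ of strongly compact cardinals above $\nu$ that converges to $\lambda$.
For each $\gamma\in\Gamma$, write $M_\gamma=\bigcup_{i<\nu}M_{\gamma,i}$ with $|M_{\gamma,i}|\le\lambda_i$.

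Let $\delta\in S\cap\Gamma$ and $b\in\mathcal B_\delta$. As $\cf(\delta)>\nu$, there is $i<\nu$ such that $b\restriction\alpha\in M_{\delta,i}$ for cofinally many $\alpha<\delta$.
So $b$ is the union of a subset of $M_{\delta,i}$. It follows that $|\mathcal B_\delta|\le\sum_{i<\nu}2^{\lambda_i}=\lambda$, so $S$ is narrow.

Now suppose that $T$ is a tree and $C\s\Gamma$ is a club with $S\cap C\s\fb(T)$. We shall find a $\kappa$-branch through $T$.

\begin{claim} There are $i<\nu$, an unbounded $I\s\kappa$, and sets $P_\alpha\s\{t\in T\mid\dom(t)=\alpha\}$ of size at most $\lambda_i$, for $\alpha\in I$,
such that for all $\alpha<\beta$ in $I$, some member of $P_\beta$ extends some member of $P_\alpha$.
\end{claim}
\begin{proof} Let $j:V\rightarrow W$ be the ultrapower by a $\lambda_0$-complete ultrafilter on $\kappa$ that contains all tails. Then $\rho:=\sup(j[\kappa])$ is below $j(\kappa)$.
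It belongs to $j(C)$, and $\cf^W(\rho)\ge\cf(\rho)=\kappa>\nu=j(\nu)$. So $\rho\in j(S\cap C)$, and there is a $\rho$-branch $b$ through $j(T)\cap j(\vec M)_\rho$.
Since $j(\vec M)$ is continuous and $\nu$ is below the critical point of $j$,
$$j(\vec M)_\rho=\bigcup_{\gamma\in\Gamma}j(M_\gamma)=\bigcup_{\gamma\in\Gamma}\bigcup_{i<\nu}j(M_{\gamma,i}).$$
For each $\alpha<\kappa$, pick $\gamma_\alpha\in\Gamma$ and $i_\alpha<\nu$ with $b\restriction j(\alpha)\in j(M_{\gamma_\alpha,i_\alpha})$, and let
$$P_\alpha:=\{t\in T\cap M_{\gamma_\alpha,i_\alpha}\mid\dom(t)=\alpha\}.$$
For $\alpha<\beta$, the member $b\restriction j(\beta)$ of $j(P_\beta)$ extends the member $b\restriction j(\alpha)$ of $j(P_\alpha)$.
By elementarity, some member of $P_\beta$ extends some member of $P_\alpha$. Finally, let $I$ be an unbounded set on which $\alpha\mapsto i_\alpha$ is constant.
\end{proof}

List each $P_\alpha$ as $\{t_{\alpha,\zeta}\mid\zeta<\lambda_i\}$, allowing repetitions.
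Let $\mathcal U$ be a $\lambda_{i+1}$-complete ultrafilter on $I$ that contains all tails of $I$. For each $\alpha\in I$, there are $\zeta_\alpha,\xi_\alpha<\lambda_i$ such that
$$Y_\alpha:=\{\beta\in I\mid t_{\alpha,\zeta_\alpha}\s t_{\beta,\xi_\alpha}\}\in\mathcal U.$$
Fix an unbounded $I'\s I$ on which $\alpha\mapsto\xi_\alpha$ has a constant value $\xi$.
If $\alpha,\alpha'\in I'$ and $\beta\in Y_\alpha\cap Y_{\alpha'}$, then $t_{\beta,\xi}$ extends both $t_{\alpha,\zeta_\alpha}$ and $t_{\alpha',\zeta_{\alpha'}}$.
Therefore, $\bigcup_{\alpha\in I'}t_{\alpha,\zeta_\alpha}$ is a $\kappa$-branch through $T$.
\end{proof}

Theorem~C now follows from Corollary~\ref{complete} and Theorems \ref{relations}(2) and \ref{filter}.

\section{The Cohen model}\label{sec6}

In \cite[\S\S5--6]{fake}, reductions are ruled out by trapping them in an intermediate Cohen extension,
and then reading the next Cohen set as a generic for a poset of pairs whose second coordinate is a club.
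We use a poset of this kind to attach clubs to the values of a reduction, and then play these clubs along the nodes of a branchless tree.

In this section, we identify $\kappa^\kappa$ with the space of functions from $\kappa$ to $H_\kappa$, using a bijection between $\kappa$ and $H_\kappa$.

\begin{defn} Let $p$ be a function from an ordinal to $H_\kappa$.
A set $q\s\dom(p)$ is a \emph{$p$-thread} iff for every $\delta\in\acc(q)$, there are cofinally many $\alpha<\delta$ with $q\cap\alpha\in p(\delta)$.
Let $\mathbf A$ be the set of all $x:\kappa\rightarrow H_\kappa$ such that some club in $\kappa$ is an $x$-thread.
\end{defn}

By Fact~\ref{analytic}, $\mathbf A$ is analytic. It contains the identity map on $\kappa$.

\begin{defn} Let $\mathbb R$ consist of all pairs $(p,q)$ such that $p$ is a function from an ordinal below $\kappa$ to $H_\kappa$,
and $q$ is a $p$-thread that contains the supremum of each of its nonempty subsets.
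Let $(p',q')\le(p,q)$ iff $p\s p'$ and $q'\cap\dom(p)=q$.
\end{defn}

Note that if $(p,q)$ is a condition, then so is $(p',q)$ for every $p'$ extending $p$, and so is $(p{}^\curvearrowright\emptyset,q\cup\{\dom(p)\})$.

\begin{lemma}\label{cohen} $\mathbb R$ is forcing equivalent to $\add(\kappa,1)$.
\end{lemma}
\begin{proof} Compatible conditions are comparable, and every condition has $\kappa$ many immediate extensions, so $\mathbb R$ is separative and atomless. It has size $\kappa$.
By the folklore characterization of Cohen forcing (see \cite[\S5]{fake}), it suffices to check that $\mathbb R$ is ${<}\kappa$-closed.
Let $(p,q)$ be the coordinatewise union of a strictly decreasing sequence of limit length less than $\kappa$, and let $\delta:=\dom(p)$.
If $q$ is bounded in $\delta$, then $(p,q)$ is a lower bound. Otherwise, $(p{}^\curvearrowright\{q\cap\alpha\mid\alpha<\delta\},q\cup\{\delta\})$ is a lower bound.
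\end{proof}

\begin{thm}\label{kill} Let $G$ be $\add(\kappa,\kappa^+)$-generic over $V$, and work in $V[G]$.
Suppose that $S\in J[\kappa]$ is stationary, $f:\kappa^\kappa\rightarrow\mathcal P(S)$ is Baire measurable, and $f(x)$ is nonstationary for every $x\in\mathbf A$.
Then $f(x)$ is nonstationary for some $x\notin\mathbf A$.
\end{thm}
\begin{proof} For each $\alpha<\kappa$, the set $\{x\mid\alpha\in f(x)\}$ agrees with an open set outside of a meager set.
So we may fix sets $F_\alpha$ and $D_i$ of sequences of length less than $\kappa$, for $\alpha,i<\kappa$, such that all of them are closed under extensions, each $D_i$ is dense, and
\begin{equation}\tag{$*$}\label{code}
f(x)=\{\alpha<\kappa\mid\exists\beta<\kappa\ (x\restriction\beta\in F_\alpha)\}
\end{equation}
for every $x$ that has an initial segment in each $D_i$.

\begin{claim}\label{witness} There are a condition $r^*=(p^*,q^*)$ and sets $c(r)\s\kappa$, for $r\le r^*$, such that:
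\begin{enumerate}
\item[(i)] $c(r)$ is closed in $\kappa$, and $r'\le r$ implies $c(r')\supseteq c(r)$;
\item[(ii)] for all $r\le r^*$ and $\gamma<\kappa$, there is $r'\le r$ with $c(r')\nsubseteq\gamma$;
\item[(iii)] if $\alpha\in c(p,q)$, then $p\notin F_\alpha$.
\end{enumerate}
\end{claim}
\begin{proof} For $\iota<\kappa^+$, let $G_\iota$ be the restriction of $G$ to the first $\iota$ coordinates.
The models $V[G_\iota]$ and $V[G]$ have the same $H_\kappa$, and hence the same $\mathbb R$.
By the $\kappa^+$-cc, $\langle F_\alpha\mid\alpha<\kappa\rangle$ and $\langle D_i\mid i<\kappa\rangle$ belong to some $W:=V[G_\iota]$.
By Lemma~\ref{cohen}, $V[G_{\iota+1}]=W[H]$ for some $H$ that is $\mathbb R$-generic over $W$.

Let $x$ and $y$ be the unions of the first and second coordinates of $H$.
By genericity, $x$ has an initial segment in each $D_i$, and $y$ is a club and an $x$-thread. So $x\in\mathbf A$, and $f(x)$ is nonstationary in $V[G]$.
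By \eqref{code}, $f(x)\in W[H]$. As $V[G]$ is a ${<}\kappa$-closed forcing extension of $W[H]$, $f(x)$ is nonstationary already in $W[H]$.

Thus, there are $r^*\in H$ and a name $\dot C\in W$ such that $r^*$ forces over $W$ that $\dot C$ is a club disjoint from the right-hand side of \eqref{code}, computed for the generic $x$.
Let $c(r)$ be the set of all $\alpha$ that $r$ forces into $\dot C$.
\end{proof}

Fix a branchless tree $T$ such that $S\setminus\fb(T)$ is nonstationary. As $S$ is stationary, $|T|=\kappa$.
Let $\langle t_i\mid i<\kappa\rangle$ be an injective enumeration of $T$ in which every node comes after its proper initial segments.
(Order the nodes by the least $\gamma$ with $t\in M_\gamma$, then by length, and then arbitrarily.)
Call $I\s\kappa$ a \emph{chain} iff $\{t_j\mid j\in I\}$ is linearly ordered by inclusion.

We shall construct an increasing continuous sequence $\langle p_i\mid i<\kappa\rangle$ with $p_0=p^*$, and conditions $r_i=(p_{i+1},q_i)$.
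Writing $\gamma_i:=\dom(p_i)$, we require that:
\begin{enumerate}
\item[(a)] $p_{i+1}(\gamma_i)=\{q_j\mid j<i\}$ and $p_{i+1}\in D_i$;
\item[(b)] $r_i\le r^*$, and $r_i\le r_j$ whenever $t_j\subsetneq t_i$;
\item[(c)] $\gamma_i+1\in q_i$, and if $j<i$ and $\gamma_j+1\in q_i$, then $t_j\subsetneq t_i$;
\item[(d)] $c(r_i)$ meets the interval $[\gamma_i,\gamma_{i+1})$.
\end{enumerate}
Suppose that $r_j$ has been defined for all $j<i$, so that $p_i$ is determined. Let $p_i^+:=p_i{}^\curvearrowright\{q_j\mid j<i\}$.
For a chain $I\s i$, let $q_I$ be the closure of $q^*\cup\bigcup_{j\in I}q_j$.

\begin{claim}\label{chain} If $I\s i$ is a chain and $p$ extends $p_i^+$, then $(p,q_I)$ is a condition that extends $r^*$ and $r_j$ for all $j\in I$.
\end{claim}
\begin{proof} By (b), $\langle r_j\mid j\in I\rangle$ is decreasing and below $r^*$. So the claim is clear if $I$ is empty or has a maximum.
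Otherwise, let $l:=\sup(I)\le i$. For $j\in I$ we have $\gamma_j+1\in q_j\s\gamma_{j+1}$, and hence $q_I=\bigcup_{j\in I}q_j\cup\{\gamma_l\}$.
The only accumulation point that needs to be checked is $\gamma_l$.
By (a) if $l<i$, and by the definition of $p_i^+$ if $l=i$, we have $p(\gamma_l)=\{q_j\mid j<l\}$. Thus $q_I\cap\gamma_{j+1}=q_j\in p(\gamma_l)$ for all $j\in I$.
\end{proof}

Apply this to $I:=\{j<i\mid t_j\subsetneq t_i\}$. Then $(p_i^+{}^\curvearrowright\emptyset,q_I\cup\{\gamma_i+1\})$ is a condition below $(p_i^+,q_I)$.
Using Claim~\ref{witness}(ii), extend it so as to put an ordinal above $\gamma_i$ into $c$.
Then lengthen the first coordinate past that ordinal and into $D_i$. Let $r_i=(p_{i+1},q_i)$ be the result.

Requirements (a), (b) and (d) are clear. For (c), suppose that $j<i$ and $\gamma_j+1\in q_i$.
Then $\gamma_j+1\in q_I$. Being a successor ordinal above $\gamma_0$, it belongs to $q_l$ for some $l\in I$, and necessarily $j\le l$.
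By (c) for $l$, we get $t_j\s t_l\subsetneq t_i$.

This ends the recursion. Put $x:=\bigcup_{i<\kappa}p_i$. By (a), \eqref{code} holds for $x$.

\begin{claim} $x\notin\mathbf A$.
\end{claim}
\begin{proof} Suppose that $y$ is a club and an $x$-thread. Let $I$ be the set of all $j<\kappa$ such that $q_j$ is an initial segment of $y$.
There are club many $i$ with $\gamma_i\in\acc(y)$. For each of them, (a) shows that $\bigcup_{j\in I}q_j$ is unbounded below $\gamma_i$. So $I$ is unbounded in $\kappa$.
If $j<k$ are in $I$, then $\gamma_j+1\in q_j\s q_k$, so $t_j\subsetneq t_k$ by (c).
Hence $\bigcup_{j\in I}t_j$ is a $\kappa$-branch through $T$, which is a contradiction.
\end{proof}

\begin{claim} $f(x)$ is nonstationary.
\end{claim}
\begin{proof} All but nonstationarily many $\delta\in S$ satisfy $\delta\in\fb(T)$, $\gamma_\delta=\delta$ and $T\cap M_\delta\s\{t_j\mid j<\delta\}$.
Fix such a $\delta$, and a fake branch $b$ through $T$ at $\delta$.
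Then $I:=\{j<\kappa\mid t_j\subsetneq b\}$ is a chain. It is a subset of $\delta$ of order-type $\delta$, so it is cofinal in $\delta$.

Let $\beta>\delta$. By Claim~\ref{chain}, $r:=(x\restriction\beta,q_I)$ is a condition that extends $r_j$ for all $j\in I$.
By (d) and (i), $\delta\in c(r)$. By (iii), $x\restriction\beta\notin F_\delta$.
As $\beta>\delta$ was arbitrary and $F_\delta$ is closed under extensions, \eqref{code} gives $\delta\notin f(x)$.
Since $f(x)\s S$, we are done.
\end{proof}
The last two claims show that $x$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~D] In the extension, $\kappa^{<\kappa}=\kappa$ still holds.
So (1) implies (2) and (3), by Corollary~\ref{complete} and Theorem~\ref{relations}(1).

$(2)\implies(1)$: If $g$ is continuous and $\mathbf A=g^{-1}[\ns_\kappa\restriction S]$, then $f(x):=g(x)\cap S$ is nonstationary exactly when $x\in\mathbf A$.
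By Theorem~\ref{kill}, $S\notin J[\kappa]$.

$(3)\implies(1)$: Consider the analytic equivalence relation whose classes are $\mathbf A$ and the singletons outside of $\mathbf A$.
Let $g$ be a Baire measurable reduction of it to $=_S$, and fix $x_0\in\mathbf A$.
The map $f(x):=\{\delta\in S\mid g(x)(\delta)\neq g(x_0)(\delta)\}$ is Baire measurable, and $f(x)$ is nonstationary exactly when $x\in\mathbf A$.
Again, Theorem~\ref{kill} gives $S\notin J[\kappa]$.
\end{proof}

Together with Proposition~\ref{examples}, this yields:

\begin{cor} The following hold in the extension by $\add(\kappa,\kappa^+)$.
\begin{enumerate}
\item If $\ns_\kappa$ is a complete analytic set, then $\kappa$ has the tree property.
\item If $\kappa$ is inaccessible, then $\ns_\kappa$ is a complete analytic set iff $\kappa$ is weakly compact.\qed
\end{enumerate}
\end{cor}

Theorem~D identifies $J[\kappa]$ as the dividing line for completeness in the Cohen model. We do not know whether it also marks the limit of the method of \cite{CL}.

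\begin{question} Suppose that $\mm$ holds and $S\in J[\omega_2]$ is stationary.
Is there a ${<}\omega_2$-directed-closed forcing extension in which $\ns_{\omega_2}\restriction S$ is $\Delta_1$?
\end{question}

\end{document}
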